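\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{merz}{Merzlyakov's Theorem}
\newtheorem*{question}{Question}
\newtheorem*{example}{Example}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Test sequences and formal solutions over boundedly acyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In 1966 Yu.~I. Merzlyakov showed that a positive sentence true in a non-abelian free group is true in every group. Groups sharing this property are said to have trivial positive theory. M. Casals-Ruiz, A. Garreta and J. de la Nuez Gonz\'alez asked whether a finitely generated group of this kind can have finite-dimensional second bounded cohomology.\\
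We prove that every countable group embeds in a finitely generated group with trivial positive theory whose real bounded cohomology vanishes in all positive degrees. The group is a direct limit of HNN extensions. At each step we attach a graph of direct products, which kills bounded cohomology but cannot be detected by a small system of equations. Test sequences therefore survive in the limit and provide formal solutions there.
\end{abstract}

\tableofcontents

\section{Introduction}
A first-order sentence in the language of groups is \textit{positive} if it is built from equations using only $\wedge$, $\vee$, $\forall$ and $\exists$. Laws, the surjectivity of a word map and bounds on commutator width can all be expressed in this way. The positive sentences true in a group form its \textit{positive theory}. This theory can only grow when we pass to a quotient. It is called \textit{trivial} if it equals the positive theory of the free group $F_2$. The basic result about it is due to Merzlyakov, and we state it for two blocks of quantifiers.

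\begin{merz}[\cite{merz}]
Let $\Sigma(x,y)=1$ be a finite system of equations and suppose that $F_2\models\forall x\,\exists y\ \Sigma(x,y)=1$. Then there is a tuple of words $y(x)$ such that $\Sigma(x,y(x))=1$ in the free group on $x$.
\end{merz}

The tuple $y(x)$ is a \textit{formal solution}. It is found by solving the system at sufficiently generic values of $x$. Sela developed this idea into the method of \textit{test sequences} \cite{sela2}, and Heil extended the method to hyperbolic groups with torsion \cite{heil}. The point is to construct one sequence of homomorphisms which is so generic that solvability along it forces a formal solution. Arguments of this type show that the positive theory is trivial for
\begin{itemize}
\item almost all free products (Sacerdote \cite{sacerdote}),
\item non-elementary hyperbolic groups (Sela \cite{sela7}, Heil \cite{heil}),
\item groups acting minimally on a tree without a fixed end and not $2$-transitively on the boundary (Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite{cgn}),
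\item acylindrically hyperbolic groups (Andr\'e and Fruchter \cite{af}).
\end{itemize}
In each case the geometry which supplies the generic elements also supplies infinitely many independent quasimorphisms. This led to the following problem.

\begin{question}[{\cite[Question 9.4]{cgn}}]
Is there a finitely generated group with trivial positive theory and finite-dimensional second bounded cohomology?
\end{question}

The companion question, whether infinite-dimensional second bounded cohomology forces trivial positive theory, was answered negatively by Fournier-Facio \cite{ff}. The closest work on the question above is due to Coulon, Fournier-Facio and Ho \cite{cffh}. They construct Tarski monsters with trivial positive theory and no unbounded quasimorphisms. This removes the exact part of $H^2_b$, but not the classes which survive in ordinary cohomology, and they present it as a partial answer.

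We remove all bounded cohomology. A group $G$ is \textit{boundedly acyclic} if $H^n_b(G;\R)=0$ for every $n\geq1$.

\begin{mainthm}
Every countable group embeds in a finitely generated, boundedly acyclic group with trivial positive theory.
\end{mainthm}

The usual ways of killing bounded cohomology do not help here, as the next example shows.

\begin{example}
The standard criteria for bounded acyclicity of non-amenable groups rely on commuting copies of finitely generated subgroups \cite{mm,loeh,fflm}. If every such subgroup commutes with one of its conjugates, then the group satisfies
$$\forall x_1,x_2\ \exists s\ \bigwedge_{i,j\in\{1,2\}}[x_i,sx_js^{-1}]=1.$$
This sentence is positive and fails in $F_2$. The binate groups of \cite{fflm} fare no better, since each of their elements is a commutator.
\end{example}

We therefore spread the commuting copies of a subgroup $W$ over the edges of a finite graph $X$, in which every edge joins a vertex of valence $2$ to one of valence $3$. At each vertex the adjacent copies commute, and their diagonal is made conjugate to $W$. In homology, $W$ then becomes both twice and three times the average of the copies, so it vanishes. The constants involved do not depend on $X$. A system of $N$ equations, on the other hand, only tests $N$ vertices of $X$. If the girth of $X$ exceeds $N$, we can select exactly one edge at each of these vertices and retract onto the selected copies. So the system acquires no new solutions. Small cancellation then restores the original number of generators, and we iterate.

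Several ingredients have predecessors. Counting the same objects in blocks of two different sizes is the device behind Greechie's orthomodular lattices without states \cite{greechie}. The K\"unneth argument follows the one for mitotic groups \cite{bdh,mm,loeh}. Limits of HNN extensions with growing base were used by Ol'shanskii, Osin and Sapir \cite{oos}. The plan of preserving unsolvable systems along small cancellation quotients comes from \cite{cffh}. The lifting theorem proved there concerns torsion-free hyperbolic groups and does not apply to our groups. We prove one for HNN extensions, using a cone-off as in \cite{dgo} and choices of lifts in the spirit of the canonical representatives of Rips and Sela \cite{rs}.

Chapters \ref{trees} and \ref{model} collect what we need about trees and about positive sentences. In chapter \ref{flats} we attach the copies of $W$ and study the effect on equations and on bounded cohomology. Chapter \ref{lifting} contains the lifting theorem. In chapter \ref{tests} we construct test sequences and carry out the inductive step. The Main Theorem is proved in chapter \ref{main}.

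\section{Groups acting on trees}\label{trees}
In this chapter we fix notation and recall Greendlinger's Lemma. We assume familiarity with Bass--Serre theory.

\subsection{HNN extensions}
Let $G=\langle P,t\mid tct^{-1}=\varphi(c)\text{ for }c\in C\rangle$ be an HNN extension with \textit{base} $P$. The vertices of its Bass--Serre tree $T$ are the cosets $gP$, and we write $o=P$. Let $\chi:G\to\Z$ be given by $\chi(P)=0$ and $\chi(t)=1$. The \textit{height} of $gP$ is $\chi(g)$. A path is \textit{monotone} if the height is strictly monotone along it. A \textit{run} of a geodesic is a maximal monotone subpath. The action of $G$ takes runs to runs and preserves their directions.

\begin{definition}
The HNN extension $G$ is \textnormal{admissible} if $P$ is non-trivial and finitely generated, and $P\cap t^nPt^{-n}=1$ for some $n\geq1$.
\end{definition}

\begin{remark}\label{alphabeta}
Let $G$ be admissible. Then $[o,t^ko]$ has trivial pointwise stabilizer for all $k\geq n$. Neither $C$ nor $\varphi(C)$ equals $P$, since otherwise $P$ and $t^nPt^{-n}$ would be nested. We fix $\alpha\in P\setminus C$ and $\beta\in P\setminus\varphi(C)$. The words $t\alpha t^{-1}$ and $t^{-1}\beta t$ are then reduced.
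\end{remark}

\subsection{Small cancellation}
For a hyperbolic element $r\in G$ we denote by $A_r$ its axis and by $|r|$ its translation length.

\begin{definition}
Let $\Delta\geq1$ and $R\geq100\Delta$ be integers. A \textnormal{$(\Delta,R)$-family} is a conjugation invariant set $\cR\subset G$ of hyperbolic elements such that the following hold for all $r,r'\in\cR$:
\begin{enumerate}[(1)]
\item $|r|\geq R$, and the setwise stabilizer of $A_r$ is $\langle r\rangle$.
\item If $r\neq r'$, then $A_r\cap A_{r'}$ has length at most $\Delta$.
\end{enumerate}
\end{definition}

These conditions say that the pieces of the associated symmetrized set have at most $\Delta$ stable letters. Greendlinger's Lemma for HNN extensions thus takes the following form.

\begin{theorem}[{\cite{ss}, \cite[Chapter V, \S11]{ls}}]\label{greendlinger}
Let $\cR$ be a $(\Delta,R)$-family and $\cN=\langle\cR\rangle$. For every $u\in\cN\setminus\{1\}$ and every vertex $v\in T$ there is $r\in\cR$ such that $[v,uv]\cap A_r$ has length greater than $\frac34|r|$. In particular, $\cN$ acts freely on the vertices of $T$.
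\end{theorem}

\section{Some model theory}\label{model}
A \textit{system of size $N$ over} a subset $S\subset G$ consists of $N$ equations $uv=w$, where each of $u,v,w$ is a variable or an element of $S$. By introducing further variables, any finite system $\Sigma(x,y)=1$ with $x=(x_1,\ldots,x_m)$ becomes a system over $\{1,x_1,\ldots,x_m\}$. Its size depends only on $\Sigma$.

\begin{definition}
A homomorphism $f:G\to G'$ is \textnormal{$N$-pure on $S\subset G$} if the following holds. Every system of size at most $N$ over $S$ whose image under $f$ has a solution in $G'$ has a solution in $G$.
\end{definition}

We will always verify purity by means of maps which are multiplicative only where they need to be.

\begin{lemma}\label{criterion}
Suppose that for any $N$ pairs $(g_i,h_i)$ of elements of $G'$ there is a map $\rho:G'\to G$ with $\rho(f(s))=s$ for all $s\in S$ and $\rho(g_ih_i)=\rho(g_i)\rho(h_i)$ for all $i$. Then $f$ is $N$-pure on $S$.
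\end{lemma}

\begin{proof}
Given a solution in $G'$, take as pairs the values of $(u,v)$ in the equations $uv=w$. Applying $\rho$ to the solution gives a solution in $G$.
\end{proof}

Let $F_m$ be the free group on $x_1,\ldots,x_m$. The following definition retains the property of the test sequences of \cite{sela2,heil} that we need.

\begin{definition}
A \textnormal{test sequence of rank $m$} in $G$ is a sequence $(\lambda_n)_{n\geq m}$ of homomorphisms $F_m\to G$ such that $\lambda_n$ is $n$-pure on $\{1,x_1,\ldots,x_m\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem F]{cgn}}]\label{reduction}
A group with non-trivial positive theory satisfies a positive $\forall\exists$-sentence which is false in $F_2$.
\end{theorem}

\begin{cor}\label{formal}
A group which has test sequences of every rank has trivial positive theory.
\end{cor}

\begin{proof}
Suppose that $G\models\forall x\,\exists y\ \bigvee_j\Sigma_j(x,y)=1$. Choose $n$ larger than the sizes of the systems $\Sigma_j$ and than the length of $x$. Some $\Sigma_j(\lambda_n(x),y)=1$ has a solution in $G$. By purity, $\Sigma_j$ has a formal solution. Hence the sentence holds in every group, and Theorem \ref{reduction} applies.
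\end{proof}

\section{Flats of direct products}\label{flats}
The aim of this chapter is to enlarge a group so that a given subgroup becomes invisible in bounded cohomology, while small systems of equations gain no solutions.

\subsection{The construction}
A \textit{$(2,3)$-graph} is a non-empty finite graph in which every vertex has valence $2$ or $3$, and every edge joins vertices of different valences. Such graphs exist with arbitrarily large girth. For instance, one can subdivide the Cayley graphs of suitable finite quotients of $\Z/2\ast\Z/2\ast\Z/2$.

\begin{definition}
Let $W\leq H$ be groups and let $X$ be a $(2,3)$-graph. Consider the following graph of groups on the cone over $X$ with apex $\ast$.
\begin{itemize}
\item All edge groups are equal to $W$, and the vertex group at $\ast$ is $G_\ast=H$.
\item The vertex group $G_v$ at $v\in X$ is the direct product of copies of $W$ indexed by the edges of $X$ at $v$.
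\item The group of an edge of $X$ maps to the corresponding factor at both ends.
\item The group of the edge from $\ast$ to $v$ maps to $H$ by inclusion and to $G_v$ diagonally.
\end{itemize}
Its fundamental group $H[W,X]$ is the \textnormal{flat over $H$ along $W$}. We write $W[X]$ for $W[W,X]$, so that $H[W,X]=H\ast_WW[X]$.
\end{definition}

\begin{prop}\label{flatpure}
If the girth of $X$ exceeds $N$, then $H\to H[W,X]$ is $N$-pure on $H$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be a set of edges of $X$. Call $v\in X$ \textit{matched} if exactly one edge at $v$ belongs to $\mathcal M$, and regard $\ast$ as matched. For an edge $e$ of the cone let $\rho_e:W\to W$ be the identity if $e\in\mathcal M$ or $e$ ends at $\ast$. Let $\rho_e$ be trivial otherwise.

For edges $e,e'$ at a vertex $v$, with boundary monomorphisms $\iota_e,\iota_{e'}:W\to G_v$, we construct maps $f_{e,e'}:G_v\to H$ such that
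\begin{equation}\label{transition}
f_{e,e'}(\iota_e(w)\,g\,\iota_{e'}(w'))=\rho_e(w)f_{e,e'}(g)\rho_{e'}(w'),\qquad f_{e',e}(g^{-1})=f_{e,e'}(g)^{-1}.
\end{equation}
If $v$ is matched, we use a single homomorphism $f_v$ for all pairs $e,e'$. It is the identity if $v=\ast$, and otherwise the projection to the factor indexed by the edge in $\mathcal M$.

Suppose that $v$ is not matched. If $e$ is an edge of $X$, let $f_{e,e}$ be the projection to the factor $e$ followed by $\rho_e$. If $e$ ends at $\ast$, let $f_{e,e}$ be the projection to any one factor. If $e\neq e'$, then $\iota_e(W)$ meets every conjugate of $\iota_{e'}(W)$ in $G_v$ trivially. So each element of $G_v$ is uniquely of the form $\iota_e(w)g\iota_{e'}(w')$, with $g$ in a fixed set of double coset representatives. For one ordering of the pair we send the representatives to $1$. Then \eqref{transition} defines both $f_{e,e'}$ and $f_{e',e}$.

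Represent $g\in H[W,X]$ by a reduced closed path $(g_0,e_1,g_1,\ldots,e_k,g_k)$ based at $\ast$, and put
$$\rho(g)=g_0\,f_{e_1,e_2}(g_1)\cdots f_{e_{k-1},e_k}(g_{k-1})\,g_k.$$
Two reduced paths representing $g$ differ by moving elements of edge groups across edges. Hence $\rho$ is well defined by \eqref{transition}, and $\rho|_H=\id$.

Given $g$ and $h$, we cancel as far as possible in the product of their paths. This yields reduced paths
$$p\,a\,q,\qquad q^{-1}b\,s,\qquad p\,(ab)\,s$$
representing $g$, $h$ and $gh$, where $a,b$ lie in the group of a vertex $v=v(g,h)$. This vertex is chosen independently of $\mathcal M$. By \eqref{transition}, the contributions of $q$ and $q^{-1}$ to $\rho$ are mutually inverse. If $v$ is matched, then $a$, $b$ and $ab$ all contribute through the homomorphism $f_v$. In that case $\rho(gh)=\rho(g)\rho(h)$.

By Lemma \ref{criterion} it remains to show that, for any set $Z$ of at most $N$ vertices of $X$, some $\mathcal M$ matches all of $Z$. The subgraph induced on $Z$ is a forest. Choose a root in each component and treat the vertices in order of distance from the root. If the current vertex does not yet lie on a chosen edge, choose an edge at it which does not lead to its parent. This is possible because its valence in $X$ is at least $2$. In the end every vertex of $Z$ lies on exactly one chosen edge.
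\end{proof}

\subsection{Bounded cohomology}
Let $C_\ast(A)$ be the normalized real bar complex of a group $A$, with the $\ell^1$-norm. Its continuous dual computes $H_b^\ast(A;\R)$. A homomorphism $f$ induces a chain map $f_\ast$. We write $\bar f$ for the chain map which equals $f_\ast$ in positive degrees and is zero in degree $0$.

Two chain maps $u,u'$ are \textit{$(n,K)$-homotopic} if there are linear maps $h_0,\ldots,h_n$ of norm at most $K$ with $u-u'=\partial h+h\partial$ in degrees at most $n$. We call $f$ \textit{$(n,K)$-null} if $\bar f$ is $(n,K)$-homotopic to $0$. Every homomorphism is $(0,0)$-null. Conjugate homomorphisms induce $(n,n+1)$-homotopic chain maps.

\begin{lemma}\label{null}
For all $n\geq1$ and $K\geq0$ there is a constant $K'$ with the following property. If $f:A\to W$ is $(n-1,K)$-null and $X$ is any $(2,3)$-graph, then the composite $A\to W\to W[X]$ is $(n,K')$-null.
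\end{lemma}

\begin{proof}
Write $u\sim u'$ if $u$ and $u'$ are $(n,L)$-homotopic for some $L$ depending only on $n$ and $K$. Let $k\in\{2,3\}$. Denote by $d:W\to W^k$ the diagonal and by $j_1,\ldots,j_k$ the inclusions of the factors. We claim that
\begin{equation}\label{kunneth}
\overline{df}\sim\overline{j_1f}+\cdots+\overline{j_kf}.
\end{equation}
Let $\nabla:C_\ast(W)^{\otimes k}\to C_\ast(W^k)$ be the shuffle map, and let $\delta:C_\ast(A)\to C_\ast(A)^{\otimes k}$ be the Alexander--Whitney diagonal. The maps and homotopies in the Eilenberg--Zilber theorem are given by universal finite formulas. So their norms are bounded in terms of the degree, and $(df)_\ast\sim\nabla f_\ast^{\otimes k}\delta$.

Extend the null-homotopy $h$ of $\bar f$ by zero in degrees at least $n$, and put $u=f_\ast-\partial h-h\partial$. Then $u\sim f_\ast$, and hence $(df)_\ast\sim\nabla u^{\otimes k}\delta$. The chain map $u$ is the identity in degree $0$ and vanishes in degrees $1,\ldots,n-1$. Therefore, in degrees $1,\ldots,n$, the only terms of $u^{\otimes k}\delta$ which survive have $k-1$ factors of degree zero. Thus $\nabla u^{\otimes k}\delta=\sum_i(j_i)_\ast u$ in these degrees, which proves \eqref{kunneth}.

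Let $z:C_\ast(A)\to C_\ast(W[X])$ be obtained by applying the bar to the composite in the statement. For an edge $e$ of $X$, define $z_e$ in the same way, using the edge group of $e$ in place of $W$. The embeddings of an edge group through its two ends are conjugate in $W[X]$. So \eqref{kunneth} gives $z\sim\sum_{e\ni v}z_e$ for every vertex $v$ of $X$.

Let $\mu$ be the average of the $z_e$ over all edges of $X$. Every edge has exactly one end of each valence. Averaging the homotopies over the vertices of valence $2$ gives $z\sim2\mu$. Averaging over those of valence $3$ gives $z\sim3\mu$. Averaging does not increase the bound on the norms, so $z=3z-2z\sim6\mu-6\mu=0$.
\end{proof}

\begin{prop}\label{acyclic}
Let $P_1\to P_2\to\cdots$ be homomorphisms such that each $P_k\to P_{k+1}$ factors through the inclusion $P_k\to P_k[X_k]$ for some $(2,3)$-graph $X_k$. Then the direct limit $B$ is boundedly acyclic.
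\end{prop}

\begin{proof}
By Lemma \ref{null} and induction on $n$, there are constants $K_n$ such that $P_k\to P_{k+n}$ is $(n,K_n)$-null for all $k$. Let $c$ be a bounded $n$-cocycle on $B$, where $n\geq1$, and let $c_k$ be its pullback to $P_k$. Then $c_k$ is the coboundary of $b_k=c_{k+n}\circ h_{n-1}$, and $\|b_k\|\leq K_n\|c\|$.

For each $g\in B$ fix a preimage in some $P_k$, taking $1$ for the identity. Denote its images in the later groups by $g^{(k)}$. For given $g,g'$ we have $(gg')^{(k)}=g^{(k)}g'^{(k)}$ when $k$ is large. Fix a non-principal ultrafilter $\omega$ and set
$$b(g_1,\ldots,g_{n-1})=\lim_\omega b_k\bigl(g_1^{(k)},\ldots,g_{n-1}^{(k)}\bigr).$$
This is a bounded cochain with coboundary $c$.
\end{proof}

\section{Lifting solutions from small cancellation quotients}\label{lifting}
Attaching a flat adds generators. We will remove them by small cancellation, and this chapter shows that doing so creates no solutions either.

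\begin{theorem}\label{lift}
Let $G$ be an HNN extension with Bass--Serre tree $T$, and let $S\subset G$ be finite. Let $\cR$ be a $(\Delta,R)$-family and $\cN=\langle\cR\rangle$. Suppose that $N\geq1$ and $D\geq\Delta$ are integers with
$$R\geq3000ND\qquad\text{and}\qquad d(o,so)<2D\ \text{ for all }s\in S.$$
Then $G\to\bar G=G/\cN$ is $N$-pure on $S$.
\end{theorem}

The proof occupies the rest of the chapter. We put $\kappa=50D$.

\subsection{Triangles in the cone-off}
Form $\hat T$ from $T$ by adding a \textit{cone point} $c_r$ for each $r\in\cR$, joined to every vertex of $A_r$ by an edge of length $D$. Let $Y=\hat T/\cN$. Vertices other than cone points are called \textit{ordinary}.

The stabilizer of $c_r$ is $\langle r\rangle\leq\cN$, so $\bar G$ acts freely on the cone points of $Y$. We can therefore identify the edges at the image of $c_r$ with $\Z/|r|$, equivariantly and in the order given by the direction of $r$. Two such edges are \textit{$L$-close} if their distance in this circle is at most $L$.

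A \textit{passage} of a path through a cone point is a pair of consecutive edges $a,b$ meeting there. The group $\cN$ acts freely on ordinary vertices of $\hat T$. So a lift of a path in $Y$ is determined by a lift of its initial ordinary vertex, together with an integer \textit{angle} congruent to $b-a$ modulo $|r|$ for each passage. Every lift of a geodesic is a geodesic.

A \textit{triangle} is a non-constant closed path in $Y$ made of at most three geodesics between vertices. Its corners may be cone points. Suppose that a triangle $\sigma$ passes $k\geq2$ times through a cone point $c$. Cutting at $c$ gives $k$ closed paths, each passing once through $c$. None of them is a geodesic, so each has a corner of $\sigma$ in its interior. Hence $k\leq3$, each piece contains at most two corners of $\sigma$ in its interior, and each piece is again a triangle.

Let $p_r:T\to A_r\cong\R$ be the nearest point projection.

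\begin{lemma}\label{projection}
Let $\tilde\sigma$ be a lift of a triangle, running from an ordinary vertex $v$ to $uv$ with $u\in\cN$. For every $r\in\cR$, the number $p_r(uv)-p_r(v)$ differs by at most $\kappa$ from the sum of the angles of $\tilde\sigma$ at $c_r$.
\end{lemma}

\begin{proof}
Consider first a geodesic of $\hat T$ between ordinary vertices which avoids $c_r$. It is a sequence of steps, each an edge of $T$ or a passage through another cone point. Such a passage changes $p_r$ by at most $\Delta\leq D$. So every step changes $p_r$ by at most its own length. A step which does change $p_r$ lies on $A_r$, or has both ends on an axis meeting $A_r$. Its ends are then within $3D$ of $c_r$. Hence all these steps lie in a subpath of length at most $6D$, and the total change is at most $6D$.

Now cut $\tilde\sigma$ at its corners and remove its passages through $c_r$. What remains consists of at most seven such geodesics and at most three passages at corners. Together they change $p_r$ by at most $45D$.
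\end{proof}

We call a passage \textit{short} if its two edges are $\kappa$-close.

\begin{lemma}\label{once}
If a triangle passes exactly once through a cone point $c$, then this passage is short.
\end{lemma}

\begin{proof}
If another cone point is passed more than once, we cut there and keep the piece containing $c$. So we may assume that no cone point is passed twice. Lift the triangle with all angles of absolute value at most half the length of the respective circle. Lemma \ref{projection} gives $|p_r(uv)-p_r(v)|\leq|r|/2+\kappa<\frac34|r|$ for all $r$. Thus $u=1$ by Theorem \ref{greendlinger}. A second application of Lemma \ref{projection} bounds the angle at $c$ by $\kappa$.
\end{proof}

\begin{lemma}\label{closing}
Suppose that angles have been assigned to the passages of a triangle $\sigma$ so that the following hold:
\begin{enumerate}[(1)]
\item The angle of every short passage has absolute value at most $\kappa$.
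\item At every cone point, the sum of the angles of the remaining passages has absolute value at most $R/4$.
\end{enumerate}
Then the corresponding lift of $\sigma$ is closed.
\end{lemma}

\begin{proof}
We use induction on the number of passages which are not short. If there are none, then $|p_r(uv)-p_r(v)|\leq4\kappa$ for all $r$, and $u=1$ by Theorem \ref{greendlinger}.

Otherwise let $c$ be a cone point with a passage which is not short. By Lemma \ref{once}, $\sigma$ passes $k\in\{2,3\}$ times through $c$. Cut it into triangles $\sigma_1,\ldots,\sigma_k$. The new passage of $\sigma_i$ through $c$ is short by Lemma \ref{once}, and we give it the angle $\eta_i$ with $|\eta_i|\leq\kappa$. All other passages keep their angles.

Let $c'\neq c$ be a cone point. A passage which is the only one of some $\sigma_i$ through $c'$ is short. Since $\sigma$ has at most three passages through $c'$, those which are not short all belong to the same $\sigma_i$. So every $\sigma_i$ satisfies (1) and (2), and lifts to a closed path by induction.

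Follow the lift of $\sigma$, starting from an edge leaving a lift $c_r$ of $c$. It returns to $c_r$ after each $\sigma_i$. After one full circuit, the outgoing edge has moved along $A_r$ by the sum of the angles of $\sigma$ at $c$ minus $\sum_i\eta_i$. This is a multiple of $|r|$ of absolute value at most $R/4+6\kappa<|r|$. So it is zero, and the lift is closed.
\end{proof}

\subsection{Choosing the lifts}
Let $c$ be a cone point of $Y$ and $x$ an ordinary vertex. Among the edges at $c$ which begin a geodesic to $x$, let the \textit{gate} $a_c(x)$ be the least one in the order $0<1<\cdots<|r|-1$. Lemma \ref{once} has two consequences.
\begin{enumerate}[(a)]
\item Every edge at $c$ which begins a geodesic to $x$ is $\kappa$-close to $a_c(x)$.
\item If some geodesic from $x$ to $y$ avoids $c$, then $a_c(x)$ and $a_c(y)$ are $\kappa$-close.
\end{enumerate}
Given ordinary vertices $x,y,z$, call $c$ \textit{exceptional} if the gates $a_c(x),a_c(y),a_c(z)$ are pairwise distinct and not pairwise $3\kappa$-close.

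\begin{lemma}\label{exceptional}
For any $x,y,z$ there are at most three exceptional cone points.
\end{lemma}

\begin{proof}
At an exceptional cone point one gate, say that of $x$, is at distance greater than $\kappa$ from both of the others. By (b), such a cone point lies on every geodesic from $x$ to $y$ and on every geodesic from $x$ to $z$. Suppose that $c\neq c'$ are two exceptional cone points with this property. They have different distances from $x$, and we may assume that $c'$ is farther away. Then every geodesic from $c$ to $y$ or to $z$ passes through $c'$. So the edges at $c$ which begin a geodesic to $y$ are exactly those which begin a geodesic to $c'$, and the same holds for $z$. Hence $a_c(y)=a_c(z)$, a contradiction. Each of $x,y,z$ thus accounts for at most one exceptional cone point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $\bar o$ be the image of $o$ in $Y$, and let $N$ pairs $(g_i,h_i)$ in $\bar G$ be given. Choose $\theta\in\{0,\ldots,R-1\}$ as follows. At every cone point which is exceptional for one of the triples $(\bar o,g_i\bar o,g_ih_i\bar o)$, the point $\theta+\frac12$ of the circle $\R/|r|\Z$ should have distance greater than $3\kappa$ from the three gates. By Lemma \ref{exceptional} this excludes at most $N\cdot3\cdot3\cdot6\kappa=2700ND<R$ values.

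For edges $a,b$ at a cone point define $J(a,b)$ to be the signed length of an arc from $a$ to $b$. We take the shorter arc if $a$ and $b$ are $3\kappa$-close, and the arc avoiding $\theta+\frac12$ otherwise. Then $J(b,a)=-J(a,b)$.

Consider a geodesic between ordinary vertices $x$ and $y$. To its passage through a cone point $c$ we assign the unique possible angle within $2\kappa$ of $J(a_c(x),a_c(y))$. Such an angle exists by (a). This rule is $\bar G$-equivariant, and reversing the geodesic changes the signs of the angles.

For $g\in\bar G$ choose a geodesic $\gamma_g$ from $\bar o$ to $g\bar o$, and lift it from $o$ with these angles. There is a unique preimage $\rho(g)\in G$ of $g$ such that the lift ends at $\rho(g)o$.

Let $s\in S$ have image $\bar s$. The geodesic $\gamma_{\bar s}$ has length less than $2D$, so it avoids the cone points. Hence $d(so,\rho(\bar s)o)<4D$ in $T$, and $\rho(\bar s)=s$ by Theorem \ref{greendlinger}.

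Now let $(g,h)$ be one of the given pairs and $(x,y,z)=(\bar o,g\bar o,gh\bar o)$. At every cone point $c$ we have
\begin{equation}\label{sum}
J(a_c(x),a_c(y))+J(a_c(y),a_c(z))+J(a_c(z),a_c(x))=0.
\end{equation}
This is clear if two of the gates coincide. If the gates are pairwise $3\kappa$-close, the sum is a multiple of $|r|$ of absolute value at most $9\kappa$. If $c$ is exceptional, all three arcs avoid $\theta+\frac12$.

We check the conditions of Lemma \ref{closing} for the closed path formed by $\gamma_g$, $g\gamma_h$ and the reverse of $\gamma_{gh}$. At a short passage the two gates are $3\kappa$-close. So its angle has absolute value at most $5\kappa$, and therefore at most $\kappa$. This is (1). For (2), consider a side and the corresponding term of \eqref{sum}. If the side has a passage through $c$ which is not short, the term is within $2\kappa$ of its angle. Otherwise the term has absolute value at most $3\kappa$, by (a) and (b). So the sum in (2) has absolute value at most $9\kappa\leq R/4$.

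The lift is thus closed, that is, $\rho(g)\rho(h)o=\rho(gh)o$. Since $\cN$ acts freely on the vertices of $T$, we get $\rho(g)\rho(h)=\rho(gh)$. Lemma \ref{criterion} completes the proof.
\end{proof}

\section{Test sequences}\label{tests}
We first construct test sequences in a single admissible HNN extension. We then show how to pass to the next group of our sequence without damaging a given finite part of them.

\subsection{Admissible HNN extensions}
The groups in the following proposition are known to have trivial positive theory \cite{cgn}. Here the test sequences can be written down explicitly.

\begin{prop}\label{testseq}
An admissible HNN extension has test sequences of every rank.
\end{prop}

\begin{proof}
Let $q=6n+1$, take $\alpha,\beta$ as in Remark \ref{alphabeta}, and define
$$\lambda_n(x_j)=\prod_{i=1}^{q}\bigl(t^{jq+i}\alpha t^{-1}\beta\bigr)\qquad(1\leq j\leq m).$$
The geodesic $[o,\lambda_n(x_j)o]$ has exactly one ascending run of each length in $\{jq+1,\ldots,jq+q\}$. All its other runs have length $1$.

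Let $n$ pairs $(g,h)$ be given. For each of them consider the tripod spanned by $o$, $go$ and $gho$. On each of its three sides at most two runs contain the centre. So at most $6n$ lengths occur among such runs. For each $j$ choose $\ell_j\in\{jq+1,\ldots,jq+q\}$ different from all these lengths.

Define $\rho(g)\in F_m$ by reading along $[o,go]$. We write $x_j$ for each ascending run of length $\ell_j$, and $x_j^{-1}$ for each descending one. Then $\rho(1)=1$ and $\rho(\lambda_n(x_j))=x_j$. In each of the given tripods, every run that is recorded misses the centre. It therefore lies in one leg and is a run of both sides containing that leg. Hence $\rho(gh)=\rho(g)\rho(h)$, and Lemma \ref{criterion} applies.
\end{proof}

\subsection{The inductive step}
\begin{prop}\label{step}
Let $G$ be an admissible HNN extension with base $P$. Let $S\subset G$ be finite and $N\geq1$. Then there are an admissible HNN extension $\bar G$ with base $\bar P$ and an epimorphism $\pi:G\to\bar G$, taking the stable letter $t$ to the stable letter, such that the following hold:
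\begin{enumerate}[(1)]
\item $\pi$ is $N$-pure on $S$.
\item $\pi|_P$ is injective and factors as $P\to P[X]\to\bar P$ for some $(2,3)$-graph $X$.
\item $\pi(tPt^{-1})$ and $\pi(t^{-1}Pt)$ are contained in $\bar P$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $X$ of girth greater than $N$, and put $E=P[X]$ and
$$K=G[P,X]=\langle E,t\mid tct^{-1}=\varphi(c)\text{ for }c\in C\rangle.$$
By Proposition \ref{flatpure}, the inclusion $G\to K$ is $N$-pure on $S$. From now on $T$ denotes the Bass--Serre tree of the HNN extension $K$.

Let $n$ satisfy $P\cap t^nPt^{-n}=1$. An element of $K$ fixing $[o,t^no]$ fixes its first and last edge. So it lies in $\varphi(C)\cap t^nCt^{-n}$, which is trivial. The group $E$ is generated by finitely many elements $y_1,\ldots,y_k$.

Put $q=15000N$. Choose $M\geq n+kq$ with $d(o,so)\leq M$ for all $s\in S$. Choose pairwise distinct integers $n_{l,i}\in[n,M]$ for $1\leq l\leq k$ and $1\leq i\leq q$. With $\alpha,\beta\in P$ as in Remark \ref{alphabeta}, set
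$$b(j)=t^M\alpha\,t^{-j}\beta\,t^{j}\alpha\,t^{-2M}\beta\,t^M,\qquad r_l=y_l^{-1}\,b(n_{l,1})\cdots b(n_{l,q}).$$
The word $r_l$ is cyclically reduced and $\chi(r_l)=0$. Its axis is a concatenation of \textit{blocks}, corresponding to the factors $b(j)$. Each block has length between $4M$ and $6M$, and its heights fill exactly the interval $[-M,M]$. Each block contains one \textit{dip}, formed by two adjacent runs of length $j\leq M$. We call $j$ the depth of the dip. All other runs of the axis have length $2M$. Let $\cR$ be the set of all conjugates of $r_1,\ldots,r_k$.

\begin{lemma}\label{family}
$\cR$ is an $(18M,4Mq)$-family.
\end{lemma}

\begin{proof}
Clearly $|r_l|\geq4Mq$. Suppose that $gA_{r_l}\cap A_{r_{l'}}$ has length greater than $18M$. Then it contains two consecutive blocks of $A_{r_{l'}}$. Their dips are consecutive dips of $gA_{r_l}$ as well. The depth of a dip determines the relator, and it determines the dip up to translation by that relator. So $l=l'$, and after multiplying $g$ by a power of $r_l$ we may assume that $g$ preserves the first dip. The two neighbours of this dip have different depths, so $g$ preserves the second dip too. Hence $g$ fixes the segment between the lowest vertices of the two dips. This segment contains a translate of $[o,t^no]$, so $g=1$. The original element $g$ therefore lies in $\langle r_l\rangle$. This gives both the stabilizer of the axis and the bound on overlaps.
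\end{proof}

Let $\cN=\langle\cR\rangle$ and $\bar G=K/\cN$. Since $4Mq\geq3000N\cdot18M$, Theorem \ref{lift} applies with $D=18M$. So the composite $\pi:G\to K\to\bar G$ is $N$-pure on $S$. It is onto because the relator $r_l$ expresses $y_l$ as an element of $G$. It is injective on $P$ by Theorem \ref{greendlinger}.

Next we describe $\bar G$ as an HNN extension. Put
$$U=\langle t^jEt^{-j}\mid -M\leq j\leq M\rangle,\qquad U^-=\langle t^jEt^{-j}\mid -M\leq j<M\rangle,$$
and let $\bar P$ and $\bar C$ be their images in $\bar G$. Let $G'$ be the HNN extension of $\bar P$ whose stable letter acts on $\bar C$ as $t$ does in $\bar G$. There is a natural map $G'\to\bar G$. The natural map $K\to G'$ restricts on $U$ to the projection $U\to\bar P$. It therefore kills $r_1,\ldots,r_k\in U$ and induces an inverse. So $\bar G=G'$. The base $\bar P$ is non-trivial and finitely generated, and (2) and (3) hold. Admissibility follows from the next lemma.

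\begin{lemma}
$\bar P\cap t^{5M}\bar Pt^{-5M}=1$.
\end{lemma}

\begin{proof}
Consider the subgraph of $T$ spanned by the vertices of height in $[-M,M]$, and let $T_U$ be its component containing $o$. The stabilizer of $T_U$ is $U$. Indeed, the generators of $U$ preserve $T_U$. Conversely, an element preserving $T_U$ lies in $\ker\chi$ and has a reduced word whose prefixes have heights in $[-M,M]$.

Put $T'=t^{5M}T_U$ and $U'=t^{5M}Ut^{-5M}$. The bridge from $T_U$ to $T'$ is the monotone segment $[a,a']$ with $a=t^Mo$ and $a'=t^{4M}o$. Its length $3M$ is at least $n$. Since $U\cap U'$ fixes the bridge, $U\cap U'=1$.

Take an element of $\bar P\cap t^{5M}\bar Pt^{-5M}$. Choose preimages $g\in U$ and $g'\in U'$ of it which minimize $d(a,ga)$ and $d(a',g'a')$. It suffices to show that $g=g'$. If not, Theorem \ref{greendlinger} gives $r\in\cR$ and a segment $I\subset A_r\cap[ga,g'a]$ of length greater than $\frac34|r|$. We have
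$$[ga,g'a]\subset[ga,a]\cup[a,a']\cup[a',g'a']\cup g'[a',a].$$
The heights on $A_r$ fill an interval of length $2M$. So $I$ meets at most one of $T_U$ and $T'$, and it shares length at most $2M$ with each of the two monotone segments. Hence $I$ shares length greater than $|r|/2$ with $[ga,a]$ or with $[a',g'a']$.

In the first case $T_U$ contains a full block of $A_r$. So the heights on $A_r$ fill $[-M,M]$, which gives $A_r\subset T_U$ and $r\in U$. One of $rg$ and $r^{-1}g$ then moves $a$ less than $g$ does, contradicting the choice of $g$. The second case contradicts the choice of $g'$ in the same way.
\end{proof}

This completes the proof of Proposition \ref{step}.
\end{proof}

\section{Formal solutions over boundedly acyclic groups}\label{main}
We can now assemble the group. We use one further result on bounded cohomology: if $B$ is a boundedly acyclic normal subgroup of $G$, then $H_b^n(G;\R)\cong H_b^n(G/B;\R)$ for all $n$ \cite[Proposition 2.4]{mn}.

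\begin{theorem}\label{maintheorem}
Every countable group $A$ embeds in a $3$-generated group $G$ such that the following hold:
\begin{enumerate}[(1)]
\item $G$ has test sequences of every rank. In particular, its positive theory is trivial.
\item $H^n_b(G;\R)=0$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{hnn}, $A$ embeds in a non-trivial $2$-generated group $P_1$. The group $G_1=P_1\ast\langle t\rangle$ is an admissible HNN extension with base $P_1$.

Suppose that we have constructed admissible HNN extensions and epimorphisms $G_1\to\cdots\to G_k$. For each $m\leq k$, Proposition \ref{testseq} provides a homomorphism $\lambda_{m,k}:F_m\to G_k$ which is $k$-pure on $\{1,x_1,\ldots,x_m\}$. Let $S_k\subset G_k$ consist of $1$ and the images of all elements $\lambda_{m,j}(x_i)$ with $i\leq m\leq j\leq k$. Apply Proposition \ref{step} with $S=S_k$ and $N=k$. This gives an epimorphism $G_k\to G_{k+1}$ onto an admissible HNN extension with base $P_{k+1}$.

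Let $G$ be the direct limit. It is a quotient of $G_1$, so it is $3$-generated. Each $P_k$ injects into $P_{k+1}$, so $A$ embeds in $G$.

For (1), fix $m$ and let $\lambda_n:F_m\to G$ be induced by $\lambda_{m,n}$, where $n\geq m$. Take a system of size at most $n$ over $\{1,x_1,\ldots,x_m\}$ whose image under $\lambda_n$ is solvable in $G$. Being finite, it is already solvable in some $G_k$ with $k\geq n$. For $j\geq n$ its coefficients in $G_j$ lie in $S_j$, and $G_j\to G_{j+1}$ is $j$-pure on $S_j$. So the system is solvable in $G_{k-1},\ldots,G_n$ in turn, and finally in $F_m$. Thus $(\lambda_n)$ is a test sequence, and the positive theory of $G$ is trivial by Corollary \ref{formal}.

For (2), let $B\leq G$ be the direct limit of the $P_k$. It is boundedly acyclic by Proposition \ref{step}(2) and Proposition \ref{acyclic}. By Proposition \ref{step}(3) it is normalized by $t$. Since $G$ is generated by $B$ and $t$, the subgroup $B$ is normal with cyclic quotient. Cyclic groups are amenable, hence boundedly acyclic, and so $G$ is boundedly acyclic.
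\end{proof}

It follows that a trivial positive theory places no restriction at all on real bounded cohomology.

\begin{cor}
For every finitely generated group $Q$ there is a finitely generated group $Q'$ with trivial positive theory such that $H^n_b(Q';\R)\cong H^n_b(Q;\R)$ for all $n$.
\end{cor}

\begin{proof}
Take $Q'=Q\times G$ with $G$ as in Theorem \ref{maintheorem}. Positive sentences pass to the quotient $G$, and the normal subgroup $G$ is boundedly acyclic.
\end{proof}

\begin{cor}
Let $G$ be as in Theorem \ref{maintheorem}. Every word which has infinite width in $F_2$ has infinite width in $G$. In particular, there is a finitely generated boundedly acyclic group of infinite commutator width.
\end{cor}

\begin{proof}
A word $w$ has width at most $k$ if and only if every product of $k+1$ values of $w^{\pm1}$ is a product of $k$ such values. This is a positive sentence, so it passes from $G$ to $F_2$. The commutator has infinite width in $F_2$ \cite[Section 3.1]{segal}.
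\end{proof}

\begin{remark}
\begin{enumerate}[(1)]
\item Starting with $P_1=\Z$ gives a $2$-generated example. There are continuum many examples up to isomorphism, since a countable group has only countably many finitely generated subgroups.
\item The construction imposes infinitely many relations. We do not know whether a finitely presented boundedly acyclic group can have trivial positive theory, nor whether an amenable group can.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\bibitem{af} S. Andr\'e and J. Fruchter, \textit{Formal solutions and the first-order theory of acylindrically hyperbolic groups}, J. Lond. Math. Soc. 105 (2022).
\bibitem{bdh} G. Baumslag, E. Dyer and A. Heller, \textit{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980).
\bibitem{cgn} M. Casals-Ruiz, A. Garreta and J. de la Nuez Gonz\'alez, \textit{On the positive theory of groups acting on trees}, Int. Math. Res. Not. (2021); arXiv:1910.09000.
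\bibitem{cffh} R. Coulon, F. Fournier-Facio and M.-C. Ho, \textit{First-order theory of torsion-free Tarski monsters}, arXiv:2508.21244.
\bibitem{dgo} F. Dahmani, V. Guirardel and D. Osin, \textit{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).
\bibitem{ff} F. Fournier-Facio, \textit{Stable commutator length on free $\mathbb{Q}$-groups}, arXiv:2507.14009.
\bibitem{fflm} F. Fournier-Facio, C. L\"oh and M. Moraschini, \textit{Bounded cohomology and binate groups}, J. Aust. Math. Soc. 115 (2023).
\bibitem{greechie} R. J. Greechie, \textit{Orthomodular lattices admitting no states}, J. Combin. Theory Ser. A 10 (1971).
\bibitem{heil} S. Heil, \textit{Test sequences and formal solutions over hyperbolic groups}, arXiv:1811.06430.
\bibitem{hnn} G. Higman, B. H. Neumann and H. Neumann, \textit{Embedding theorems for groups}, J. London Math. Soc. 24 (1949).
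\bibitem{loeh} C. L\"oh, \textit{A note on bounded-cohomological dimension of discrete groups}, J. Math. Soc. Japan 69 (2017).
\bibitem{ls} R. C. Lyndon and P. E. Schupp, \textit{Combinatorial Group Theory}, Springer, 1977.
\bibitem{mm} S. Matsumoto and S. Morita, \textit{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985).
\bibitem{merz} Yu. I. Merzlyakov, \textit{Positive formulae on free groups}, Algebra i Logika 5 (1966).
\bibitem{mn} N. Monod and S. Nariman, \textit{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups}, Invent. Math. 232 (2023).
\bibitem{oos} A. Yu. Ol'shanskii, D. V. Osin and M. V. Sapir, \textit{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009).
\bibitem{rs} E. Rips and Z. Sela, \textit{Canonical representatives and equations in hyperbolic groups}, Invent. Math. 120 (1995).
\bibitem{sacerdote} G. S. Sacerdote, \textit{Almost all free products of groups have the same positive theory}, J. Algebra 27 (1973).
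\bibitem{ss} G. S. Sacerdote and P. E. Schupp, \textit{SQ-universality in HNN groups and one relator groups}, J. London Math. Soc. 7 (1974).
\bibitem{segal} D. Segal, \textit{Words: Notes on Verbal Width in Groups}, Cambridge University Press, 2009.
\bibitem{sela2} Z. Sela, \textit{Diophantine geometry over groups II: Completions, closures and formal solutions}, Israel J. Math. 134 (2003).
\bibitem{sela7} Z. Sela, \textit{Diophantine geometry over groups VII: The elementary theory of a hyperbolic group}, Proc. Lond. Math. Soc. 99 (2009).
\end{thebibliography}

\end{document}
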